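\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
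\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\title{Multiplicity Free Limits of Arbitrary\\ Compact Commutative Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolf showed, for a list of direct limits $(G,K)=\varinjlim(G_n,K_n)$ of compact
Gelfand pairs, that the regular representation of $G$ on a renormalized limit of
the $L^2(G_n/K_n)$ is a multiplicity free discrete sum of lim--irreducible
representations. First, we extend the construction and the theorem to every
direct system of compact Gelfand pairs. Then we ask when the summands can be
described by highest weights, as they are on that list. A criterion based on the
Kempf--Ness Theorem shows that they can, along a cofinal subsequence, whenever the
$G_n$ are simple and form a parabolic system. Examples show that neither
hypothesis can be omitted. We also treat the standard series with $G_n$ not
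simple, and we give explicit decompositions for the three families that Wolf
left open.
\end{abstract}

\section{Introduction}\label{sec1}

A compact group $G$ and a closed subgroup $K$ form a Gelfand pair, and $M=G/K$ is
a commutative space, when the following equivalent conditions hold; see
\cite{W2007}.
\begin{enumerate}
\item The convolution algebra $L^1(K\backslash G/K)$ is commutative.
\item $\dim D^K\leqq 1$ for every irreducible $G$--module $D$.
\item No irreducible representation of $G$ occurs twice in $L^2(M)$.
\end{enumerate}
For connected Lie groups these are equivalent \cite{VK1978} to a condition that
involves only the Lie algebras:
\begin{enumerate}
\item[4.] A Borel subgroup of $G_\C$ has an open orbit on $G_\C/K_\C$.
\end{enumerate}

Wolf \cite{W2008} carried condition 3 over to certain direct limits
$(G,K)=\varinjlim(G_n,K_n)$. He embedded $L^2(G_n/K_n)$ in $L^2(G_{n+1}/K_{n+1})$
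by matching highest weight vectors and rescaling, and he decomposed the limit for
thirteen limits of symmetric spaces and several nonsymmetric families. The
nonsymmetric cases rested on special representations and branching rules. He
asked for a less {\sl ad hoc} method, noted that most direct systems remained
untreated, and singled out three families:
\begin{equation}\label{open}
\begin{gathered}
SU(2n+1)/(F\times Sp(n)),\qquad SO(2n)/(F\times SU(n))\ \ (n\text{ odd}),\\
(Sp(a)\times Sp(b))/(Sp(a-1)\times Sp(1)\times Sp(b-1)).
\end{gathered}
\end{equation}

In this paper we remove the list. Theorem \ref{main} proves the multiplicity free
decomposition for every direct system of compact Gelfand pairs. The groups need
not be connected or Lie, and nothing is assumed about the embeddings. The limit
Hilbert space depends on a choice, as it does in \cite{W2008}, and the theorem
holds for every choice. It also contains a statement free of choices: no
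lim--irreducible module occurs twice among the continuous functions on $G/K$.
This part of the paper is elementary.

Next we turn to the finer half of Wolf's result, the description by highest
weights. For that one must extend highest weight functions from $G_n/K_n$ to
$G_{n+1}/K_{n+1}$. Our main tool, Theorem \ref{levi}, reduces this to finding a
single element of $\fg_{n+1}$ orthogonal to $\fg_n+\fk_{n+1}$ with a suitable
centralizer. Together with a lemma on Stiefel manifolds it gives Theorem
\ref{simple}: the highest weight description holds, along a cofinal subsequence,
for every parabolic system of simple groups, however the $K_n$ are placed. It
fails for a nonparabolic system of simple groups, and for a parabolic system of
groups with two simple factors. Finally we treat the standard nonsimple series
and work out the families (\ref{open}).

The closest earlier work, after \cite{W2008}, is its sequel \cite{W2011}. There
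Wolf introduced maps inverse to restriction of functions and compared them with
the $L^2$ embeddings, as we do in Section \ref{sec3}. He assumed that suitable
compatible systems of representations exist, and in the compact case he verified
this for parabolic systems of groups and of symmetric spaces. Symmetric spaces are
studied further in \cite{OW2014}, \cite{DOW2013} and \cite{DO2017}.
Ol'shanskii's theory \cite{Ol1990} concerns representations with a $K$--fixed
vector and their relatives; the summands considered here need not have such a
vector \cite{DOW2013}. The compression argument of Section \ref{sec2} is due to
Kerov, Ol'shanskii and Vershik \cite[\S5]{KOV2004}, who used it for the infinite
symmetric group. The proof of Theorem \ref{levi} adds a large multiple of a weight
in order to reduce to a smaller group. That idea comes from the stability theorems
for branching multiplicities of Sat\=o \cite{Sa1993}, Kitagawa \cite{Ki2014},
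Sam and Snowden \cite{SS2016}, and Paradan \cite{Pa2015}.

\section{Direct Limit Groups and Representations}\label{sec2}

Let $G=\bigcup G_n$, where each $G_n$ is a closed subgroup of the compact
Hausdorff group $G_{n+1}$. A unitary representation is {\bf multiplicity free} if
its commuting algebra is commutative. For a discrete sum of irreducible
representations this says that the summands are mutually inequivalent. Following
\cite{W2008}, a $G$--module is {\bf lim--irreducible} if it is an increasing union
$D=\bigcup_{n\geqq n_0}D_n$ of finite dimensional continuous irreducible
$G_n$--modules. Such a module is simple. It has an invariant inner product, unique
up to scale, and we also call its completion lim--irreducible.

\begin{lem}\label{commutant}
Let $\cH$ be the Hilbert space direct limit of unitary $G_n$--modules $\cH_n$ under
equivariant isometries. If every $\cH_n$ is multiplicity free, so is $\cH$. If
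every $\cH_n$ is irreducible, so is $\cH$.
\end{lem}

\begin{proof}
Let $P_n$ be the orthogonal projection onto $\cH_n$. If $T$ commutes with $G$, then
$T_n=P_nTP_n$ commutes with $G_n$. The $T_n$ are uniformly bounded and converge
strongly to $T$. For two such operators $S$ and $T$, the relations $S_nT_n=T_nS_n$
therefore give $ST=TS$. If the $\cH_n$ are irreducible, then $T_n=t_nP_n$ with
$t_n$ scalar, and $t_n=t_{n+1}$, so $T$ is scalar.
\end{proof}

For a compact homogeneous space $M$ we write $\cC(M)$ for the continuous functions
and $\cA(M)$ for those whose translates span a finite dimensional space.

\begin{lem}\label{onto}
Let $H\subset H^\sharp$ be compact groups and let $M$ be an $H$--orbit in a
homogeneous space $M^\sharp$ of $H^\sharp$. Then restriction
$\cA(M^\sharp)\to\cA(M)$ is surjective.
\end{lem}

\begin{proof}
The image is an $H$--submodule, and it is dense in $\cC(M)$ by the Tietze and
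Peter--Weyl Theorems. The projection onto an isotypic subspace is continuous and
preserves submodules. So the image meets each isotypic subspace in a dense
subspace. Those subspaces are finite dimensional, so the image contains them all.
\end{proof}

\section{Limit Theorem for Compact Gelfand Pairs}\label{sec3}

Fix a direct system of compact Gelfand pairs $(G_n,K_n)$. As in \cite{W2011} this
includes the condition $K_n=G_n\cap K_{n+1}$. Thus $M_n=G_n/K_n$ is contained in
$M_{n+1}$, with a common base point $x_0$, and $G/K=\bigcup M_n$. Decompose
$$
\cA(M_n)=\bigoplus\nolimits_{\lambda\in\Lambda_n}E_\lambda
$$
into mutually inequivalent irreducible $G_n$--modules, and let
$r_n:\cA(M_{n+1})\to\cA(M_n)$ denote restriction. Let $\cC(G/K)$ be the space of
all functions on $G/K$ that are continuous on each $M_n$, with the topology of
uniform convergence on each $M_n$. It is larger than the uniform closure used in
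\cite{W2008}, and the multiplicity bound that we prove for it passes to all its
submodules.

\begin{defn}\label{aligned}
An {\bf aligned extension} $\nu$ is a sequence of $G_n$--equivariant linear maps
$\nu_n:\cA(M_n)\to\cA(M_{n+1})$ such that $r_n\nu_n$ is the identity and each
$\nu_n(E_\lambda)$ lies in a single summand $E_{\iota_n(\lambda)}$ of
$\cA(M_{n+1})$.
\end{defn}

Let $\nu$ be an aligned extension. A function on $M_n$ extends to $G/K$ by
repeated use of $\nu$, so we have a $G$--submodule
$$
\cA_\nu(G/K)=\varinjlim\{\cA(M_n),\nu_n\}\subset\cC(G/K).
$$
It need not be closed under multiplication. By Schur's Lemma a unique positive
multiple of $\nu_n|_{E_\lambda}$ is isometric for the invariant probability
measures. The images of distinct $E_\lambda$ are orthogonal, because they are
inequivalent $G_n$--modules. So the rescaled maps add up to a $G_n$--equivariant
isometry $\psi_n:L^2(M_n)\to L^2(M_{n+1})$, and we define
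$$
L^2_\nu(G/K)=\varinjlim\{L^2(M_n),\psi_n\}
$$
in the category of Hilbert spaces. The spaces constructed in \cite{W2008} and
\cite{W2011} for compact symmetric spaces are of this form. Finally let
$\Lambda=\varinjlim\{\Lambda_n,\iota_n\}$. An element $\omega\in\Lambda$ is
represented by a sequence $(\omega_n)_{n\geqq n_0}$ with
$\omega_{n+1}=\iota_n(\omega_n)$, and we put $E_\omega=\bigcup E_{\omega_n}$.

\begin{thm}\label{main}
Let $\{(G_n,K_n)\}$ be any direct system of compact Gelfand pairs.
\begin{enumerate}
\item Aligned extensions exist. For each of them,
$\cA_\nu(G/K)=\bigoplus_{\omega\in\Lambda}E_\omega$ is a direct sum of mutually
inequivalent lim--irreducible modules, and it is dense in $\cC(G/K)$. The space
$L^2_\nu(G/K)$ is the Hilbert space direct sum of the completions of the
$E_\omega$, and these are irreducible and mutually inequivalent.
\item Every lim--irreducible module occurs at most once in $\cC(G/K)$. The sum of
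those that occur is direct and dense. The algebra of continuous
$G$--endomorphisms of $\cC(G/K)$ is commutative.
\item The limit of the $L^2(M_n)$ under any equivariant isometries, aligned or not,
is multiplicity free.
\item If the $G_n$ are connected Lie groups then, after passage to a cofinal
subsequence, $\nu$ can be chosen so that all the $\iota_n$ are injective.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion 3 is Lemma \ref{commutant}.

Each $r_n(E_\mu)$ is a sum of some of the $E_\lambda$. By Lemma \ref{onto} every
$E_\lambda$ lies in some $r_n(E_\mu)$. Choose such a $\mu$ for each $\lambda$, and
choose an equivariant right inverse $E_\lambda\to E_\mu$ of $r_n$. This defines an
aligned extension.

Now let $\nu$ be any aligned extension. Every $E_\lambda$ lies in some $E_\omega$.
If $\omega\ne\omega'$ then $\omega_n\ne\omega'_n$ for all large $n$, so the sum of
the $E_\omega$ is direct. It is dense in $\cC(G/K)$ because it restricts onto every
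$\cA(M_n)$. The same remarks, with $\psi_n$ in place of $\nu_n$, show that
$L^2_\nu(G/K)$ is the orthogonal sum of the completions of the modules
$\varinjlim\{E_{\omega_n},\psi_n\}$. Since $\psi_n$ and $\nu_n$ differ on
$E_{\omega_n}$ by a scalar, that module is isomorphic to $E_\omega$. By Lemma
\ref{commutant} the completions are irreducible and mutually inequivalent. Hence
the $E_\omega$ are mutually inequivalent too. This proves assertion 1.

Let $D=\bigcup D_n$ be lim--irreducible. Evaluation at $x_0$ embeds
$\Hom_G(D,\cC(G/K))$ in the space of $K$--invariant linear functionals on $D$. Two
such functionals are linearly dependent on every $D_n$, so they are linearly
dependent on $D$. Thus $D$ occurs at most once. Distinct lim--irreducible submodules
are therefore inequivalent simple modules, and their sum is direct. It is dense by
assertion 1.

Let $T$ be a continuous $G$--endomorphism of $\cC(G/K)$. Then $|(Tf)(x_0)|$ is
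bounded by a constant times $\sup_{M_n}|f|$ for some $n$. By equivariance, $T$
induces a continuous $G_m$--endomorphism of $\cC(M_m)$ for each $m\geqq n$, and that
endomorphism is scalar on every $E_\lambda$. So any two such operators commute.
This proves assertion 2.

For assertion 4, suppose first that $M_n\ne M_{n+1}$. Then $M_n$ has measure zero
in the connected manifold $M_{n+1}$. We claim that
\begin{equation}\label{infinite}
\text{each } E_\lambda \text{ lies in } r_n(E_\mu) \text{ for infinitely many }
\mu\in\Lambda_{n+1}.
\end{equation}
Consider the map $\cC(M_{n+1})\to E_\lambda$ given by restriction followed by
projection. If (\ref{infinite}) fails, this map factors through the projection onto
a finite sum of $E_\mu$, so it is continuous for the $L^2$ norm. But a nonzero
element of $E_\lambda$ has continuous extensions of arbitrarily small $L^2$ norm.
This proves (\ref{infinite}). As $\Lambda_n$ is countable, we can now choose the
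$\iota_n(\lambda)$ one at a time so that they are distinct.

If $M_n\ne M_{n+1}$ infinitely often, pass to a subsequence on which this always
holds. Otherwise $M_n$ is eventually a fixed manifold, of dimension $d$ say. The
transformation groups that the $G_n$ induce on it are compact and connected, and
they have dimension at most $d(d+1)/2$. So they are eventually equal, and from
then on we take $\nu_n$ to be the identity.
\end{proof}

The next two examples show that alignment is needed for discreteness, and that
assertion 2 does not extend to all simple modules.

\begin{ex}\label{continuous}
Let the $G_n$ be connected Lie groups with $M_n\ne M_{n+1}$ for all $n$. By
(\ref{infinite}) there are aligned extensions $\nu$ and $\nu'$ such that $\iota_n$
and $\iota'_n$ are injective with disjoint images. The maps
$(\psi_n+\psi'_n)/\sqrt2$ are equivariant isometries. We show that the resulting
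limit has no irreducible subrepresentation.

Suppose that $T$ is the projection onto one. Then $P_nTP_n$ acts on $E_\lambda$ by a
scalar $t(\lambda)\in[0,1]$. For $m>n$, this scalar is the average of $t$ over the
$2^{m-n}$ descendants of $\lambda$ in $\Lambda_m$. Distinct elements $\mu$ of
$\Lambda_m$ have disjoint sets of descendants, so the closed $G$--spans of the
$E_\mu$ are mutually orthogonal. The commuting algebra is commutative and $T$ is a
minimal projection in it. Hence $t(\mu)\ne0$ for at most one $\mu\in\Lambda_m$. Thus
$t(\lambda)\leqq2^{n-m}$ for all $m>n$, and $T=0$. \hfill$\diamondsuit$
\end{ex}

\begin{ex}\label{twice}
Let $(G_n,K_n)=(SO(3)^n,SO(2)^n)$. Let $Z$ be the irreducible $SO(3)$--module of
dimension $5$, with a basis $z_1,\dots,z_5$ whose first coordinate functional $\beta$
is $SO(2)$--invariant. Choose matrices $A_1=1,A_2,\dots,A_5$ that span the
$2\times2$ matrices. Let $D$ be the limit of the $Z^{\otimes n}\otimes\C^2$ under the
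maps $z\otimes x\mapsto\sum_i z\otimes z_i\otimes A_ix$.

A nonzero submodule of $D$ contains some $Z^{\otimes n}\otimes x$ with $x\ne0$. It
then contains every $Z^{\otimes(n+1)}\otimes A_ix$, and it follows that it is all of
$D$. So $D$ is simple. Its dimension is countable, so its endomorphisms are scalar.
For each $y\in(\C^2)^*$ the functionals $\beta^{\otimes n}\otimes y$ are compatible
and $K$--invariant. Hence $D$ occurs at least twice in $\cC(G/K)$.
\hfill$\diamondsuit$
\end{ex}

\section{Extension of Highest Weight Functions}\label{sec4}

From now on the groups $G_n$ are compact connected Lie groups. In this section we
look at a single step. Thus $G\subset G^\sharp$ are compact connected Lie groups,
$K^\sharp\subset G^\sharp$ is closed, $K=G\cap K^\sharp$, and $(G,K)$ is a Gelfand
pair. Write $M=G/K\subset M^\sharp=G^\sharp/K^\sharp$. Given a Borel subalgebra
$\fb\subset\fg_\C$, a {\bf highest weight function} on $M$ is a nonzero
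$f\in\cA(M)$ with $\fb f\subset\C f$.

\begin{defn}\label{extensible}
The step $M\subset M^\sharp$ is {\bf extensible} if every Borel subalgebra $\fb$ of
$\fg_\C$ lies in a Borel subalgebra $\fb^\sharp$ of $\fg^\sharp_\C$ such that each
highest weight function on $M$ is the restriction of one on $M^\sharp$.
\end{defn}

A composite of extensible steps is extensible. To verify the definition it is
enough to express $f$ as the restriction of a finite sum of highest weight
functions. Indeed each term restricts to zero or to a highest weight function, and
$f$ is determined up to a scalar by its weight, so some term restricts to a nonzero
multiple of $f$.

\begin{lem}\label{hw}
Suppose that all steps of a direct system of Gelfand pairs are extensible. Then
there are Borel subalgebras $\fb_1\subset\fb_2\subset\cdots$ and an aligned
extension that sends highest weight functions to highest weight functions. Its maps
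$\iota_n$ are injective, and $E_\omega$ is a highest weight module for $\bigcup\fb_n$
whose highest weight restricts to $\omega_n$ on $\fb_n$ for large $n$.
\end{lem}

\begin{proof}
Choose the $\fb_n$ recursively, and identify $\Lambda_n$ with a set of highest
weights. Extend the highest weight function of $E_\lambda$ to that of some $E_\mu$.
Then $\mu|_{\fb_n}=\lambda$. The $G_n$--span of the extension is irreducible, and
$r_n$ maps it isomorphically onto $E_\lambda$. Let $\nu_n|_{E_\lambda}$ be the
inverse map.
\end{proof}

We give two criteria for extensibility. The first uses the Kempf--Ness Theorem
\cite{KN1979} in the following form. Let a compact Lie group $H$ act unitarily on a
finite dimensional space $R$, and let $v\in R$ satisfy $\langle Xv,v\rangle=0$ for
all $X\in\fh$. Then the orbit $H_\C v$ is closed, and its isotropy group is the
complexification of $H_v$. It follows that
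\begin{equation}\label{KN}
\begin{gathered}
\text{if $q$ is an $H_v$--fixed vector in a finite dimensional $H$--module $Q$, then}\\
\text{$\Phi(v)=q$ for some $H$--equivariant holomorphic polynomial map }\Phi:R\to Q.
\end{gathered}
\end{equation}
For $hv\mapsto hq$ is a regular map on the closed orbit, and we can extend it to a
polynomial map on $R$ and average over $H$.

\begin{thm}\label{levi}
Fix an invariant inner product on $\fg^\sharp$. Suppose that there is a nonzero
$\xi\in\fg^\sharp$, orthogonal to $\fg+\fk^\sharp$, whose centralizer contains $\fg$
as an ideal. Then the step $M\subset M^\sharp$ is extensible.
\end{thm}

\begin{proof}
Let $L$ be the centralizer of $\xi$ in $G^\sharp$. It is connected, and
$\fl=\fg\oplus\fh$ for some ideal $\fh$. Put $\gamma=i\langle\xi,\cdot\rangle$. Take a
Cartan subalgebra of $\fl$, and let $\fu$ be the sum of the root spaces of
$\fg^\sharp_\C$ for the roots that have positive inner product with $\gamma$. Then
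$\fl_\C+\fu$ is a parabolic subalgebra. Fix a Borel subalgebra $\fb\subset\fg_\C$.

We first extend from $M$ to $N=L/(L\cap K^\sharp)$. Let $E_\lambda$ be an irreducible
summand of $\cA(M)$. By Lemma \ref{onto} there is an irreducible $L$--module
$Z_\lambda\subset\cA(N)$ whose restriction to $M$ contains $E_\lambda$. As a
$(\fg\oplus\fh)$--module, $Z_\lambda\cong E_\lambda\otimes Z'_\lambda$ with
$Z'_\lambda$ irreducible for $\fh$. Restriction to $M$ is then given by a nonzero
linear functional on $Z'_\lambda$. The Borel subalgebras of $\fh_\C$ whose highest
weight line is killed by that functional form a proper subvariety of the flag
variety. There are only countably many $\lambda$, so some Borel subalgebra $\fc$ lies
outside all these subvarieties. Thus, for every $\lambda$, the highest weight
function of $E_\lambda$ is the restriction of a $(\fb+\fc)$--highest weight vector of
$Z_\lambda$. Set
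$$
\fb^\sharp=\fb+\fc+\fu .
$$

Next we construct a vector to which (\ref{KN}) applies. The functional $\gamma$
vanishes on $\fg+[\fl,\fl]$. So on $\fl$ it lies in the real span of the
differentials of the characters of $L/G$. Positivity on the roots of $\fu$ defines an
open cone in that span, and the cone contains $\gamma$. Hence
$\gamma|_\fl=\sum_{j=1}^t a_j\,d\chi_j$, where $a_j>0$ and the $\chi_j$ are characters
of $L/G$ lying in the cone. Let $R_j$ be the irreducible unitary $G^\sharp$--module of
highest weight $\chi_j$, and let $v_j$ be a highest weight vector with
$\|v_j\|^2=a_j$. The stabilizer of the line $\C v_j$ in $G^\sharp$ is $L$. Put
$v=(v_1,\dots,v_t)\in R=\bigoplus R_j$. Then $G$ fixes $v$. If $X\in\fg^\sharp$ has
component $X_\fl$ in $\fl$, then
$$
\langle Xv,v\rangle=\sum a_j\,d\chi_j(X_\fl)=i\langle\xi,X\rangle ,
$$
which vanishes for $X\in\fk^\sharp$. The stabilizer $S$ of $v$ in $K^\sharp$ lies in
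$L\cap K^\sharp$, and $\chi_1|_S=1$.

Now let $f$ be the highest weight function of $E_\lambda$, and let $z\in Z_\lambda$ be
the highest weight vector that restricts to $f$. For large $k$ the highest weight of
$Z_\lambda\otimes\chi_1^k$ is dominant for $\fb^\sharp$. So there is an irreducible
$G^\sharp$--module $Q$ with $Q^\fu\cong Z_\lambda\otimes\chi_1^k$ as $L$--modules. The
vector $w\in Q^\fu$ corresponding to $z$ is a highest weight vector of $Q$. Let
$\beta\in Q^*$ be orthogonal projection onto $Q^\fu$ followed by evaluation at $x_0$.
Since $\chi_1$ is trivial on $S$ and on $G$, the functional $\beta$ is fixed by $S$,
and $\beta(g^{-1}w)=f(gx_0)$ for $g\in G$. By (\ref{KN}) there is a
$K^\sharp$--equivariant polynomial map $\Phi:R\to Q^*$ with $\Phi(v)=\beta$. Define
$$
\widetilde f(g)=\Phi(g^{-1}v)(g^{-1}w)\qquad(g\in G^\sharp).
$$
This function is right $K^\sharp$--invariant. It restricts to $f$, because $G$ fixes
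$v$. Splitting $\Phi$ into multihomogeneous parts, we write $\widetilde f$ as a finite
sum of functions
$$
g\mapsto\beta'\bigl(g^{-1}(v_1^{\otimes m_1}\otimes\dots\otimes
v_t^{\otimes m_t}\otimes w)\bigr)
$$
with $\beta'$ a $K^\sharp$--invariant linear functional. A tensor product of highest
weight vectors is a highest weight vector, so each term is zero or a highest weight
function on $M^\sharp$.
\end{proof}

Let $V$ be a hermitian vector space over $\F=\R$, $\C$ or $\HH$. Write $G(V)$ for
$SO(V)$, $SU(V)$ or $Sp(V)$ respectively, and $\fg(V)$ for its Lie algebra. If
$V\subset V^\sharp$, then $G(V)$ is embedded in $G(V^\sharp)$ so as to act trivially on
$V^\perp=V^\sharp\ominus V$. When $\fg=\fg(V)$ and $\fg^\sharp=\fg(V^\sharp)$ with
$V\ne V^\sharp$, Theorem \ref{levi} applies as soon as
\begin{equation}\label{xi}
\text{some skew--adjoint operator $\xi$ on $V^\sharp$ has kernel $V$ and is orthogonal
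to $\fk^\sharp$}
\end{equation}
for the real trace form. Indeed the centralizer of $\xi$ preserves $V$ and contains
$\fg(V)$, so it has $\fg(V)$ as an ideal. When $\F=\C$ we subtract a scalar to make
$\xi$ traceless.

The second criterion covers steps in which the rank does not grow. It uses the
classical description of highest weight polynomials
(\cite[II.6 and III.6]{KV1978}, \cite[Chapters 2 and 3]{Ho1995}), which we recall. Let
$\dim W=p$ and $\dim V>2p$. Write $\mathbf V$ for the complex vector space
$V\otimes\C$ if $\F=\R$, and for $V$ viewed over $\C$ otherwise. Define $\mathbf W$ in
the same way, and put $r=\dim_\C\mathbf W$. Given a Borel subalgebra of $\fg(V)_\C$
with nilradical $\fn$, let $\epsilon_1,\dots,\epsilon_r\in\mathbf V^*$ span the first
$r$ steps of its invariant flag. Then the $\fn$--invariant polynomial functions on the
real vector space $\Hom_\F(W,V)$ are generated by the $G(V)$--invariants and the minors
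\begin{equation}\label{minors}
y\mapsto\det\bigl(\epsilon_a(yw_b)\bigr)_{1\leqq a,b\leqq k}\qquad
(k\leqq r,\ \ w_1,\dots,w_k\in\mathbf W).
\end{equation}
When $\F=\C$ one includes the analogous minors formed from the invariant flag of
conjugate linear functionals.

\begin{prop}\label{stiefel}
Let $G=G^0\times G(V)$ and $G^\sharp=G^0\times G(V^\sharp)$, with $G^0$ a compact
connected Lie group. Let $Y^\sharp\subset V^\sharp$ have codimension $p$, where
$\dim V>2p$. Suppose that $V+Y^\sharp=V^\sharp$, that $G(Y^\sharp)$ is a normal subgroup
of $K^\sharp$, and that
\begin{equation}\label{product}
K^\sharp=K\cdot G(Y^\sharp).
\end{equation}
Then the step is extensible. Condition {\rm(\ref{product})} is automatic if
$V^\perp\subset Y^\sharp$.
\end{prop}

\begin{proof}
Put $Y=V\cap Y^\sharp$, $W=V\ominus Y$ and $W^\sharp=V^\sharp\ominus Y^\sharp$. Orthogonal
projection onto $V$ maps $W^\sharp$ into $W$. It is injective on $W^\sharp$ because
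$V+Y^\sharp=V^\sharp$, and both spaces have dimension $p$. Let $j:W\to W^\sharp$ be its
inverse, so that $jw-w\in V^\perp$.

The map $g\mapsto g|_W$ embeds $G(V)/G(Y)$ in $\Hom_\F(W,V)$. By the Stone--Weierstrass
Theorem and the proof of Lemma \ref{onto}, the polynomials restrict onto
$\cA(G(V)/G(Y))$. By complete reducibility the same is true of the $\fn$--invariants.
A highest weight function $f$ on $G/K$ is right $G(Y)$--invariant, so it has the form
$$
f(g_0,g)=\sum\nolimits_a h_a(g_0)\,\phi_a(g|_W),
$$
where the $h_a$ are highest weight functions on $G^0$ and the $\phi_a$ are products of
minors (\ref{minors}).

Extend the functionals that appear in the minors by zero on $V^\perp$. They span an
isotropic flag, or two mutually annihilating flags if $\F=\C$. The stabilizer of
these flags in $\fg^\sharp_\C$ is a parabolic subalgebra containing $\fb$. Choose a
Borel subalgebra $\fb^\sharp$ between the two. Then
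$$
\widetilde f(g_0,g)=\sum\nolimits_a h_a(g_0)\,\phi_a(g\circ j)\qquad(g\in G(V^\sharp))
$$
is a sum of highest weight functions on $G^\sharp/G(Y^\sharp)$, and it agrees with $f$ on
$G$. Average it over right translations by $K$. This preserves both properties, and by
(\ref{product}) the result is right $K^\sharp$--invariant.

Finally suppose that $V^\perp\subset Y^\sharp$, and let $k\in K^\sharp$. It preserves
$Y^\sharp$, and $V^\perp\ne Y^\sharp$. So some $h\in G(Y^\sharp)$ agrees with $k$ on
$V^\perp$, and then $h^{-1}k\in G\cap K^\sharp=K$.
\end{proof}

\section{Limit Theorem for Simple Groups}\label{sec5}

Recall from \cite{W2008} that $\{G_n\}$ is {\bf parabolic} if the semisimple part of
$(\fg_n)_\C$ is the semisimple part of a Levi subalgebra of $(\fg_{n+1})_\C$.

We will use Kr\"amer's classification \cite{Kr1979}, which includes the symmetric
pairs. When $\dim V$ is large, a pair with $\fg=\fg(V)$ is a Gelfand pair exactly when
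$\fk$ is of one of two kinds. In the {\bf first kind}, $V=W\oplus Y$ is an orthogonal
sum with $\dim W=p\geqq0$ and $\dim Y=q$, and $\fk$ is one of
\begin{equation}\label{kind1}
\begin{gathered}
\fso(p)+\fso(q),\qquad \mathfrak{s}(\fu(p)+\fu(q)),\qquad \fsu(p)+\fsu(q)\ \ (p\ne q),\\
\fsp(p)+\fsp(q),\qquad \fu(1)+\fsp(q)\ \ (p=1).
\end{gathered}
\end{equation}
In the {\bf second kind}, $\fk$ is defined by a real linear operator $s$ on $V$. This
operator is an isometry of a subspace $W$ of codimension $0$ or $1$, and it vanishes on
$W^\perp$:
\begin{equation}\label{kind2}
\begin{array}{|l|l|l|}\hline
\fg & \fk & s \text{ on } W\\ \hline\hline
\fsu(m) & \fso(m) & \text{conjugate linear, } s^2=1\\ \hline
\fsu(2m),\ \fsu(2m+1) & \fsp(m) & \text{conjugate linear, } s^2=-1\\ \hline
\fsu(2m+1) & \fu(1)+\fsp(m) & \text{conjugate linear, } s^2=-1\\ \hline
\fso(2m),\ \fso(2m+1) & \fu(m) & \text{linear, } s^2=-1\\ \hline
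\fso(2m),\ m\text{ odd} & \fsu(m) & \text{linear, } s^2=-1\\ \hline
\fsp(m) & \fu(m) & \text{linear, } s^2=-1\\ \hline
\end{array}
\end{equation}

\begin{thm}\label{simple}
Let $\{(G_n,K_n)\}$ be a direct system of Gelfand pairs in which the $G_n$ are compact
connected simple Lie groups forming a parabolic system. After passage to a cofinal
subsequence every step is extensible. Hence, for the aligned extension of
{\rm Lemma \ref{hw}}, $\cA_\nu(G/K)$ and $L^2_\nu(G/K)$ are multiplicity free discrete
direct sums of lim--irreducible highest weight representations, all relative to one
Borel subalgebra, and $\Lambda=\bigcup\Lambda_n$ indexes their highest weights.
\end{thm}

\begin{proof}
The last assertion follows from the first by Theorem \ref{main} and Lemma \ref{hw}. We
may assume that the $G_n$ increase strictly, and we may replace them by their universal
covers. The Dynkin diagram of $\fg_n$ is a subdiagram of that of $\fg_{n+1}$. So
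eventually the diagrams all belong to one classical series, and $\fg_n=\fg(V_n)$ with
$V_n\subset V_{n+1}$. Pass to a subsequence on which $\dim V_n$ is large and constant
modulo $4$, and all the $\fk_n$ belong to one family of (\ref{kind1}) or (\ref{kind2}).
In the first kind we also arrange that $\min(p_n,q_n)$ is either constant or large and
strictly increasing. There $K_n$ contains the kernel of the spin covering when $\F=\R$,
so we may take $G_n=G(V_n)$. In the second kind only Lie algebras will be used. When we
discuss one step we omit the index $n$ and write $\sharp$ for $n+1$.

\medskip
{\bf First kind, constant rank.} Here $p_n=p<q_n$. The algebra $\fg(Y_n)$ is the largest
simple ideal of $\fk_n$, so $G(Y_n)$ is normal in $K_n$. The algebra $\fg(Y)$ preserves
$W^\sharp$ and acts irreducibly on $Y$, and $\dim W^\sharp<\dim Y$. Hence
$W^\sharp\perp Y$, that is, $Y\subset Y^\sharp$. Next, $\fg(V\cap Y^\sharp)$ lies in $\fk$,
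so it preserves $Y$. Therefore $V\cap Y^\sharp=Y$, and $V+Y^\sharp=V^\sharp$ by dimension.
In order to apply Proposition \ref{stiefel} it remains to verify (\ref{product}).

If $K_n=G(Y_n)$ for all $n$, this is clear. Otherwise $K_n\ne G(Y_n)$ for all large $n$,
because $K\cap G(Y^\sharp)=G(Y)$. In that case $K$ has no nonzero fixed vector in $V$: for
$p\geqq2$ this is already true of $\fg(W)+\fg(Y)$, and for $p=1$ a fixed vector would span
$W$ and force $K=G(Y)$. So the $K$--stable subspace $W^\sharp$ is the sum of its
intersections with $V$ and with $V^\perp$. The second intersection is orthogonal to
$V+Y^\sharp$, so it is zero. Thus $W^\sharp\subset V$, that is, $V^\perp\subset Y^\sharp$,
and (\ref{product}) holds.

\medskip
{\bf First kind, increasing rank.} Now $W$ and $Y$ are inequivalent nontrivial
irreducible $\fk$--modules, and $\fk$ acts trivially on $V^\perp$. So each of them lies in
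$W^\sharp$ or in $Y^\sharp$. They do not lie in the same one, since that would give
$\fg(V)\subset\fk^\sharp$. Label the summands so that $W_n\subset W_{n+1}$ and
$Y_n\subset Y_{n+1}$. After passing to a subsequence, and perhaps exchanging the two
labels throughout, we may assume that $d_n=q_n-p_n$ is either constant or positive and
strictly increasing.

Choose $Y^\flat$ with $Y\subset Y^\flat\subset Y^\sharp$ and $\dim Y^\flat=p+d^\sharp$. Put
$V^\flat=W\oplus Y^\flat$ and $K^\flat=G(V^\flat)\cap K^\sharp$. If $d$ is constant, then
$V^\flat=V$. Otherwise $\fk^\flat$ contains $\fg(W)+\fg(Y^\flat)$ with summands of unequal
dimension, so $(G(V^\flat),K^\flat)$ is a Gelfand pair. Also $K^\flat$ preserves $Y^\flat$,
and $V^\flat\ominus V\subset Y^\flat$. So the step from $V$ to $V^\flat$ is extensible by
Proposition \ref{stiefel}.

For the step from $V^\flat$ to $V^\sharp$, note that $W^\sharp\ominus W$ and
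$Y^\sharp\ominus Y^\flat$ have the same dimension. Let $\xi$ be skew--adjoint, zero on
$V^\flat$, and an isometry from each of these two spaces onto the other. It is orthogonal
to every operator that preserves $W^\sharp$ and $Y^\sharp$. So (\ref{xi}) holds.

\medskip
{\bf Second kind.} In every line of (\ref{kind2}), $s$ commutes with $[\fk,\fk]$ and
$[\fk,\fk]V$ spans $W$. Since $[\fk,\fk]\subset[\fk^\sharp,\fk^\sharp]$, we have
$W\subset W^\sharp$ and $s^\sharp W=W$. From now on write $s$ for $s^\sharp$. The space
$U=V^\sharp\ominus W$ is $s$--stable, and so is $U_0=U\cap W^\sharp$. We have
$\dim U_0=\dim V^\perp$, which is positive and divisible by $4$.

The third line of (\ref{kind2}) cannot occur. For in that case $\fk$ contains an element
$X$ that acts by $i$ on $W$, by $-i\dim W$ on $V\ominus W$, and by $0$ on $V^\perp$. As an
element of $\fk^\sharp$, it acts on $W^\sharp$ as $ic+X'$, where $c$ is real and $X'$
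commutes with $s$. Now $X'$ preserves the $s$--stable spaces $W$ and $U_0$, so it is
traceless on both. Thus $c=1$, and $X/i$ has positive trace on $U_0$. But $X/i\leqq0$ on $U$.

In the other lines $\fk^\sharp$ commutes with $s$ and annihilates $(W^\sharp)^\perp$. So a
skew--adjoint operator is orthogonal to $\fk^\sharp$ if its compression to $W^\sharp$
anticommutes with $s$. Every $s$--stable subspace of $W^\sharp$, of dimension divisible by
$4$ if $\F=\R$, carries an invertible skew--adjoint operator $\eta$ that anticommutes with
$s$. For $\F=\C$ take $\eta=i$. For $\F=\R$ complete $s$ to a quaternionic structure. For
$\F=\HH$ write $s$ as the diagonal matrix with entries $i$, and let $\eta$ be the diagonal
matrix with entries $j$.

If $W=V$, then $U_0=V^\perp$. Take $\xi=\eta$ on $U_0$ and $\xi=0$ on $V$; then (\ref{xi})
holds. Otherwise let $e$ and $e^\sharp$ be unit vectors spanning $V\ominus W$ and
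$V^\sharp\ominus W^\sharp$, so that
$$
U=\F e\oplus V^\perp=U_0\oplus\F e^\sharp .
$$
Suppose that $\langle e,e^\sharp\rangle\ne0$. Then $e\notin U_0$, so $V^\sharp$ is the direct
sum of $V$ and $U_0$. Let $\pi$ be the projection onto $U_0$ along $V$, and put
$\xi=\pi^*\eta\pi$ with $\eta$ chosen on $U_0$. The kernel of $\xi$ is $V$, and its
compression to $W^\sharp=W\oplus U_0$ is $0\oplus\eta$. So (\ref{xi}) holds.

Suppose that $\langle e,e^\sharp\rangle=0$. Then there are orthogonal decompositions
$$
U_0=\F e\oplus\F se\oplus U_1,\qquad V^\perp=\F se\oplus\F e^\sharp\oplus U_1,
$$
with $U_1$ stable under $s$. Provided that $\eta$ exists on $U_1$, define $\xi$ to be $0$ on
$V$ and $\eta$ on $U_1$, and put $\xi(se)=e^\sharp$ and $\xi(e^\sharp)=-se$. The compression
of $\xi$ to $W^\sharp$ is $\eta$ on $U_1$ and zero elsewhere, so (\ref{xi}) holds.

The proviso fails only when $\F=\R$, where $\dim U_1\equiv2\pmod4$. In that case we take two
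steps. Choose a unit vector $e^\flat\in U_1$ and put $V^\flat=V\oplus\R se\oplus\R e^\flat$.
Then $\fk^\sharp\cap\fso(V^\flat)$ is the unitary algebra of $W\oplus\R e\oplus\R se$, so the
intermediate pair is a Gelfand pair of the same family. We have $e\perp e^\flat$ and
$e^\flat\perp e^\sharp$. For the steps from $V$ to $V^\flat$ and from $V^\flat$ to $V^\sharp$,
the spaces that play the role of $U_1$ have dimensions $0$ and $\dim U_1-2$. So the preceding
paragraph applies to both. That completes the proof.
\end{proof}

Neither hypothesis on the $G_n$ can be omitted. In the next two examples no step
$M_n\subset M_m$ with $m>n$ is extensible, although Theorem \ref{main} applies.

\begin{ex}[Simple but not parabolic]\label{veronese}
Let $V_1=\C^3$ and $V_{n+1}=S^2V_n$. Let $G_n=PU(V_n)$ act on the projective space $M_n$ of
$V_n$, and embed $M_n$ in $M_{n+1}$ by $z\mapsto z^2$. The highest weight functions on $M_n$
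have the form $(\epsilon\,\overline{\epsilon'})^k/\|z\|^{2k}$, with $\epsilon$ and $\epsilon'$
linear. Call $k$ the level. A function of level $k$ on $M_m$ restricts on $M_n$ to
$(P\overline{P'})^k/\|z\|^{2dk}$, where $P$ and $P'$ are forms of degree $d=2^{m-n}$. As a
polynomial in $z$ and $\bar z$, the function $\|z\|^2$ is irreducible and divides no nonzero
holomorphic or antiholomorphic form. So if the restriction is a highest weight function, its
level is $dk$. Functions of level $1$ therefore never extend. Moreover, for any choice of Borel
subalgebras, the only highest weight functions on $G/K$ are the constants.
\hfill$\diamondsuit$
\end{ex}

\begin{ex}[Parabolic but not simple]\label{twofactors}
Let $G_n=SU(3n)\times SU(3)$ act on $M_n=S^{6n-1}\times S^5$. Embed $G_n$ block diagonally in
the first factor of $G_{n+1}$, and embed $M_n$ by $(x,y)\mapsto((x,y)/\sqrt2,\,y_0)$ with $y_0$
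fixed. This is a parabolic system of Gelfand pairs. The highest weights of a sphere
$SU(a)/SU(a-1)$, $a\geqq3$, span a lattice of rank $2$. So $\Lambda_n$ spans a lattice of rank
$4$. For $m>n$ the second factor of $G_m$ contributes nothing on $\fg_n$, so the restrictions
of the elements of $\Lambda_m$ span a lattice of rank at most $2$. \hfill$\diamondsuit$
\end{ex}

\section{Nonsimple Series and the Three Open Families}\label{sec6}

Mikityuk \cite{Mi1986} and Brion \cite{Br1987} classified the Gelfand pairs with $G$ compact
semisimple. We refer to \cite[\S1.4 and Table 1]{Av2010} for the strictly irreducible pairs with
$G$ not simple. Their infinite series, with the special unitary version of the third one below
replaced by its unitary form, are the following. First, with $K$ diagonal,
\begin{equation}\label{diagonal}
G=G(V)\times G(V),\qquad SO(V)\times SO(\R\oplus V),\qquad U(V)\times U(\C\oplus V),
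\end{equation}
together with the spin covers. Second,
\begin{equation}\label{bounded}
\begin{array}{|l|l|}\hline
G & K\\ \hline\hline
SU(a)\times Sp(b) & SU(a-2)\times Sp(1)\times Sp(b-1)\\ \hline
SU(a)\times Sp(b) & U(1)\cdot SU(a-2)\times Sp(1)\times Sp(b-1)\\ \hline
Sp(a)\times Sp(b) & Sp(a-1)\times Sp(1)\times Sp(b-1)\\ \hline
Sp(a)\times Sp(2) & Sp(a-2)\times Sp(2)\\ \hline
Sp(a)\times Sp(b)\times Sp(c) & Sp(a-1)\times Sp(b-1)\times Sp(c-1)\times Sp(1)\\ \hline
Sp(a)\times Sp(2)\times Sp(b) & Sp(a-1)\times Sp(1)\times Sp(1)\times Sp(b-1)\\ \hline
\end{array}
\end{equation}
A {\bf block system} is obtained by letting $V$, or the parameters $a,b,c$, grow. In
(\ref{diagonal}) the new coordinates are added to $V$, an even number at a time if $\F=\R$. In
(\ref{bounded}) they are added to the spaces on which the growing factors of $K$ act.

\begin{thm}\label{nonsimple}
In every block system of {\rm(\ref{diagonal})} or {\rm(\ref{bounded})}, all but finitely many
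steps are extensible. So the conclusion of {\rm Theorem \ref{simple}} holds for these systems.
\end{thm}

\begin{proof}
For (\ref{diagonal}), let $\eta$ be skew--adjoint, invertible on the new coordinates and zero on
the old ones. If the groups are special unitary, subtract a scalar to make it traceless. Then
$\xi=(\eta,-\eta)$ satisfies the hypotheses of Theorem \ref{levi}. For (\ref{bounded}), discard
enough terms that the bounded parameters are constant and the others exceed $4$. Increase one
parameter at a time, and let $G^0$ be the product of the remaining factors. Proposition
\ref{stiefel} applies, with $p\leqq2$ and $V^\perp\subset Y^\sharp$.
\end{proof}

We now make the decompositions explicit for the families (\ref{open}). Let $F$ be any closed
subgroup of $U(1)$, and put $\Z_F=\{m\in\Z\mid z^m=1\text{ for all }z\in F\}$. In each case we
name the aligned extension and the set $\Lambda$. By Theorem \ref{main} and Lemma \ref{hw}, the
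spaces $\cA_\nu(G/K)$ and $L^2_\nu(G/K)$ then consist of exactly one highest weight summand for
each element of $\Lambda$.

\begin{ex}\label{ex1}
However the groups in the first family are arranged into a direct system, Theorem \ref{main}
applies, and Theorem \ref{simple} applies if the system is parabolic. But the circle that
centralizes $Sp(n)$ in $SU(2n+1)$ is not compatible with the block embeddings, as we saw for the
third line of (\ref{kind2}). To treat all $F$ at once we take
$$
G_n=U(2n+1),\qquad K_n=F\times Sp(n).
$$
Here $F$ acts on $e_1$, and $Sp(n)$ fixes $e_1$ and
$\sigma=\sum_{k=1}^n e_{2k}\wedge e_{2k+1}$. For $F=U(1)$ the space $M_n$ is $SU(2n+1)/Sp(n)$.
These are Gelfand pairs, because irreducible representations of $U(2n+1)$ stay irreducible on
$SU(2n+1)$.

Put $u_{2k}=\sigma^k$ and $u_{2k+1}=e_1\wedge\sigma^k$, and define
$$
f_k(g)=\langle e_1\wedge\dots\wedge e_k,\,gu_k\rangle\quad(1\leqq k\leqq2n),\qquad
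f_{2n+1}(g)=\overline{\det g}.
$$
These are right $Sp(n)$--invariant highest weight functions of weights
$\varepsilon_1+\dots+\varepsilon_k$. Right translation by $z\in U(1)$ multiplies $f_k$ by $\bar z$
for odd $k$ and fixes it for even $k$. Their monomials, with $f_{2n+1}$ raised to any integer
power, realize every dominant weight. Hence $\Lambda_n$ consists of the integer sequences
$\lambda_1\geqq\dots\geqq\lambda_{2n+1}$ with
$$
\lambda_1-\lambda_2+\lambda_3-\dots+\lambda_{2n+1}\in\Z_F .
$$
The same formulas extend $f_1,\dots,f_{2n}$ and $\overline{\det}$ to $G_{n+1}$. So we may take
$\iota_n(\lambda)=(\lambda,\lambda_{2n+1},\lambda_{2n+1})$. Then $\Lambda$ is the set of
nonincreasing, eventually constant integer sequences that satisfy the displayed condition for
large $n$. \hfill$\diamondsuit$
\end{ex}

\begin{ex}\label{ex2}
For odd $n=2k+1\geqq3$ let $G_n=SO(2n)$ and $K_n=\{g\in U(n)\mid\det g\in F\}$. This is the form
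of $F\times SU(n)$ that is compatible with the block embeddings. By \cite{Kr1979} the weights of
$Spin(2n)/SU(n)$ are generated by the fundamental weights $\varpi_2,\varpi_4,\dots,\varpi_{n-3}$
and the two half spin weights. The center of $\fu(n)$ acts trivially on the $SU(n)$--fixed vectors
for the former, and by $\pm\frac12\operatorname{tr}$ on those for the latter. So $\Lambda_n$
consists of the integer sequences
$$
\lambda=(m_k,m_k,\dots,m_1,m_1,\ell),\qquad m_k\geqq\dots\geqq m_1\geqq|\ell|,\quad\ell\in\Z_F .
$$
Apply Theorem \ref{levi} to the step from $n$ to $n+2$. As $\xi$ take a complex structure on the
new $\R^4$ that anticommutes with the given one. Then $\fl=\fu(2)+\fso(2n)$, and the highest
weight function $f_\lambda$ extends to one of weight $(m,m,\lambda)$ for some $m\geqq m_k$. Up to
a scalar that function is $f_{(m_k,m_k,\lambda)}\,f_{(1,1,0,\dots,0)}^{\,m-m_k}$, so its first
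factor has nonzero restriction too. We may therefore take $\iota_n(\lambda)=(m_k,m_k,\lambda)$.
Then $\Lambda$ is the set of eventually constant sequences
$|\ell|\leqq m_1\leqq m_2\leqq\cdots$ with $\ell\in\Z_F$. \hfill$\diamondsuit$
\end{ex}

\begin{ex}\label{ex3}
Let $G_n=Sp(a_n)\times Sp(b_n)$ and $K_n=Sp(a_n-1)\times Sp(1)\times Sp(b_n-1)$, where $a_n\geqq2$
and $b_n\geqq2$ are nondecreasing. Then $M_n=(S^{4a_n-1}\times S^{4b_n-1})/Sp(1)$. View a point
$(x,y)$ of the product of spheres as a pair of complex matrices with two columns. Let $x_1,x_2$ and
$y_1,y_2$ be their rows along the first two vectors of the invariant isotropic flags. The functions
$$
\det(x_1,y_1),\qquad\det(x_1,x_2),\qquad\det(y_1,y_2)
$$
are highest weight functions on $M_n$. Their weights freely generate $\Lambda_n$, by
\cite[Table 1, line 5]{Av2010}, and their formulas do not depend on $n$. So
$\Lambda=\{(r,t,u)\in\Z^3\mid r,t,u\geqq0\}$, and the summand indexed by $(r,t,u)$ has highest
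weight $(r+t,t,0,\dots)$ on the first factor and $(r+u,u,0,\dots)$ on the second.
\hfill$\diamondsuit$
\end{ex}

\section{Summary}\label{sec7}

\underline{Arbitrary direct systems.} For every direct system of compact Gelfand pairs and every
aligned extension, $\cA_\nu(G/K)$ and $L^2_\nu(G/K)$ are multiplicity free discrete sums of
lim--irreducible representations, and aligned extensions always exist. In $\cC(G/K)$ the
lim--irreducible submodules are mutually inequivalent and have dense sum. Without alignment the
$L^2$ limit is still multiplicity free, but it may have no irreducible subrepresentation.

\medskip\noindent
\underline{Highest weights.} The summands can be taken to be highest weight representations for one
Borel subalgebra in two situations: for every parabolic system of simple groups, along a cofinal
subsequence, and for the block systems of (\ref{diagonal}) and (\ref{bounded}). The families
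(\ref{open}) are decomposed in Examples \ref{ex1}, \ref{ex2} and \ref{ex3}. No such statement holds
for all systems of simple groups, or for all parabolic systems.

\medskip\noindent
\underline{What remains.} Theorem \ref{levi} and Proposition \ref{stiefel} are sufficient
conditions. We do not have a necessary and sufficient one for a step to be extensible. In particular
we have not considered the nonsimple series with embeddings other than block embeddings, although
Theorem \ref{main} covers them. Nor have we determined which summands have a $K$--fixed vector in
their completion. For the standard systems of symmetric spaces that was done in \cite{DOW2013}.

\begin{thebibliography}{KOV2004}

\bibitem[Av2010]{Av2010}
R. S. Avdeev, Extended weight semigroups of affine spherical homogeneous spaces of non-simple
semisimple algebraic groups, Izv. Math. {\bf 74} (2010), 1103--1126; arXiv:1012.0132.

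\bibitem[Br1987]{Br1987}
M. Brion, Classification des espaces homog\`enes sph\'eriques, Compositio Math. {\bf 63} (1987),
189--208.

\bibitem[DO2017]{DO2017}
M. Dawson \& G. \'Olafsson, Conical representations for direct limits of symmetric spaces,
Math. Z. {\bf 286} (2017); arXiv:1511.07045.

\bibitem[DOW2013]{DOW2013}
M. Dawson, G. \'Olafsson \& J. A. Wolf, Direct systems of spherical functions and representations,
J. Lie Theory {\bf 23} (2013), 711--729.

\bibitem[Ho1995]{Ho1995}
R. Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, in
``The Schur Lectures (1992),'' Israel Math. Conf. Proc. {\bf 8} (1995), 1--182.

\bibitem[KV1978]{KV1978}
M. Kashiwara \& M. Vergne, On the Segal--Shale--Weil representations and harmonic polynomials,
Invent. Math. {\bf 44} (1978), 1--47.

\bibitem[KN1979]{KN1979}
G. Kempf \& L. Ness, The length of vectors in representation spaces, Lecture Notes in Math.
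{\bf 732}, Springer, 1979, 233--243.

\bibitem[KOV2004]{KOV2004}
S. Kerov, G. Ol'shanskii \& A. Vershik, Harmonic analysis on the infinite symmetric group,
Invent. Math. {\bf 158} (2004), 551--642.

\bibitem[Ki2014]{Ki2014}
M. Kitagawa, Stability of branching laws for highest weight modules, Transform. Groups {\bf 19}
(2014); arXiv:1307.0606.

\bibitem[Kr1979]{Kr1979}
M. Kr\"amer, Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen, Compositio Math.
{\bf 38} (1979), 129--153.

\bibitem[Mi1986]{Mi1986}
I. V. Mikityuk, On the integrability of invariant Hamiltonian systems with homogeneous configuration
spaces, Mat. Sbornik {\bf 129} (1986), 514--534.

\bibitem[OW2014]{OW2014}
G. \'Olafsson \& J. A. Wolf, The Paley--Wiener theorem and limits of symmetric spaces, J. Geom. Anal.
{\bf 24} (2014); arXiv:1101.4419.

\bibitem[Ol1990]{Ol1990}
G. I. Ol'shanskii, Unitary representations of infinite dimensional pairs $(G,K)$ and the formalism of
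R. Howe, in ``Representations of Lie Groups and Related Topics,'' Gordon \& Breach, 1990.

\bibitem[Pa2015]{Pa2015}
P.-E. Paradan, Stability property of multiplicities of group representations, arXiv:1510.05080.

\bibitem[SS2016]{SS2016}
S. V. Sam \& A. Snowden, Proof of Stembridge's conjecture on stability of Kronecker coefficients,
J. Algebraic Combin. {\bf 43} (2016), 1--10.

\bibitem[Sa1993]{Sa1993}
F. Sat\=o, On the stability of branching coefficients of rational representations of reductive groups,
Comment. Math. Univ. St. Paul. {\bf 42} (1993), 189--207.

\bibitem[VK1978]{VK1978}
\`E. B. Vinberg \& B. N. Kimel'fel'd, Homogeneous domains on flag manifolds and spherical subgroups of
semisimple Lie groups, Funct. Anal. Appl. {\bf 12} (1978), 168--174.

\bibitem[W2007]{W2007}
J. A. Wolf, Harmonic Analysis on Commutative Spaces, Math. Surveys \& Monographs {\bf 142},
Amer. Math. Soc., 2007.

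\bibitem[W2008]{W2008}
J. A. Wolf, Infinite dimensional multiplicity free spaces I: Limits of compact commutative spaces,
arXiv:0801.3869.

\bibitem[W2011]{W2011}
J. A. Wolf, Infinite dimensional multiplicity free spaces III: Matrix coefficients and regular functions,
Math. Ann. {\bf 349} (2011), 263--299; arXiv:0909.1735.

\end{thebibliography}
\end{document}
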